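\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}{\langle p\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\hin}{h_{\mathrm{in}}}
\newcommand{\phin}{\phi_{\mathrm{in}}}
\newcommand{\psin}{\psi_{\mathrm{in}}}
\newcommand{\mcL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of global well-posedness and asymptotics for the\\
spatially homogeneous Vlasov-Nordstr\"om-Fokker-Planck system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alc\'antara Felix, Calogero and Pankavich proved that the spatially homogeneous Vlasov-Nordstr\"om-Fokker-Planck system has global solutions, along which the potential tends linearly to $-\infty$ and the particle density does not decay. We give a short deterministic proof of their theorem. A single contraction yields both existence and uniqueness, and the weighted derivative bounds follow from one integration by parts and Hardy's inequality. The argument also removes the extra hypothesis needed for uniqueness and makes the second derivative bound uniform in time.
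\end{abstract}

\section{Introduction}

The Vlasov-Nordstr\"om-Fokker-Planck (VNFP) system, proposed in~\cite{AC}, couples relativistic kinetic diffusion to a scalar theory of gravity. For spatially homogeneous solutions, with no friction and all physical constants equal to one, it reads
\begin{align}
&\partial_t f=e^{2\phi}\,\partial_{p^i}\left(\frac{e^{2\phi}\delta^{ij}+p^ip^j}{\sqrt{e^{2\phi}+|p|^2}}\,\partial_{p^j}f\right),\label{FP}\\
&\ddot\phi=-e^{2\phi}\int_{\R^3}\frac{f}{\sqrt{e^{2\phi}+|p|^2}}\,dp,\qquad t>0,\ p\in\R^3.\label{No}
\end{align}
Here $f(t,p)$ is the density of particles with momentum $p$, and $\phi(t)$ is the gravitational potential.

The basic result on this system is due to Alc\'antara Felix, Calogero and Pankavich~\cite[Theorem~2.1]{ACP}. They solve the linear equation~\eqref{FP} through a stochastic differential equation, which requires bounds on the square root of the diffusion matrix. They then estimate two derivatives of $f$ term by term, obtain a solution of the coupled system by iteration and compactness, and prove uniqueness separately under a weighted $H^2$ hypothesis. Chang, Liu and Yang~\cite{CLY} take these solutions as the background for a stability theory of the inhomogeneous system. Calogero~\cite{Cal} treats a different nonlinear relativistic Fokker-Planck equation by a fixed point argument on its time dependent coefficients, again with a stochastic linear theory. We know of no other proof of the theorem of~\cite{ACP}.

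Our proof rests on three observations.

First, the diffusion matrix is homogeneous in $(e^\phi,p)$. This gives all the bounds on its derivatives without computing any of them. The weighted estimates on $f$ then follow from one pointwise identity and Hardy's inequality.

Second, the eigenspaces of the diffusion matrix do not depend on $\phi$, and the logarithms of its eigenvalues are Lipschitz in $\phi$. Hence the basic $L^2$ dissipation already makes the map $\phi\mapsto f$ locally Lipschitz with values in $L^2$.

Third, this $L^2$ estimate controls the right side of~\eqref{No}. It does not do so directly, because $(1+|p|^2)^{-1/2}\notin L^2(\R^3)$; this is the reason for the weighted norms in the uniqueness proof of~\cite{ACP}. However, the diffusion operator maps this kernel to a function of order $|p|^{-2}$, which does belong to $L^2(\R^3)$. Using the kernel as a test function in~\eqref{FP} therefore closes the estimate, and the whole system reduces to a contraction for the scalar function $\ddot\phi$.

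Several ingredients are not ours. The energy argument showing that $\dot\phi$ becomes negative comes from~\cite{ACP}, as does the use of $\int_0^\infty e^\phi\,dt<\infty$ to obtain bounds uniform in time. Our integration by parts is a compact form of one performed there. Such integrations by parts, and elliptic regularization, are classical for degenerate equations~\cite{KN,OR}. For $L^2$ methods in the uniqueness theory of Fokker-Planck equations, see~\cite{LBL}. No result of~\cite{ACP} is assumed below.

Section~\ref{main} contains the statement and proof of the main theorem. In Section~\ref{ultra} we add a brief proof of the second theorem of~\cite{ACP}, which concerns the ultra-relativistic equation.

\section{Main result}\label{main}

Integrals without a domain are taken over $\R^3$ with respect to $p$, and $\nabla=\nabla_p$. We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, $\mu$ for Lebesgue measure, and $\jp=\sqrt{1+|p|^2}$. Repeated indices are summed. Let $X$ be the Banach space with norm $\|g\|_X=\|\jp g\|_1+\|g\|_{H^1}$, and set
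\[
N_\delta(g)=\int\left(\jp^{2\delta}|\nabla g|^2+\jp^{2\delta+2}|\nabla^2g|^2\right).
\]
Equation~\eqref{FP} is understood in the sense of distributions.

\begin{theorem}\label{global}
Let $\phin,\psin\in\R$ and $0\le\fin\in X$, with $M=\|\fin\|_1>0$. The system \eqref{FP}-\eqref{No} has exactly one solution
\[
f\in L^\infty_{\rm loc}([0,\infty);X),\qquad \phi\in W^{2,\infty}_{\rm loc}([0,\infty))
\]
with $(f,\phi,\dot\phi)|_{t=0}=(\fin,\phin,\psin)$. It satisfies $f\in L^\infty((0,\infty);X)$, $\phi\in C^2([0,\infty))$, $f\ge0$ and $\|f(t)\|_1=M$. There are constants $\alpha,\varepsilon,c,C>0$ such that, for all $t\ge0$,
\begin{gather}
|\phi(t)+\alpha t|\le C,\qquad |\dot\phi(t)|\le C,\qquad -Ce^{-\alpha t}\le\ddot\phi(t)\le0,\label{field}\\
\mu(\{p:f(t,p)>\varepsilon\})\ge c.\label{novanish}
\end{gather}
If moreover $N_\delta(\fin)<\infty$ for some $\delta\ge0$, then
\begin{equation}\label{Nbound}
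\sup_{t\ge0}N_\delta(f(t))<\infty.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~2.1]{ACP}. There the potential is bounded between $-C-\alpha t$ and $C-\beta t$, uniqueness requires $N_\delta(\fin)<\infty$ for some $\delta>1/2$, and the second derivative term in~\eqref{Nbound} is allowed to grow like $1+t$. The condition $M>0$ is implicit in~\cite{ACP}, since \eqref{novanish} fails for $\fin=0$.

Throughout the proof we use the notation
\[
m=e^\phi,\quad E=\sqrt{m^2+|p|^2},\quad A=\frac{m^2}{E}\,(m^2I+p\otimes p),\quad K=\frac{m^2}{E},\quad L_\phi=\dv(A\nabla\,\cdot\,),
\]
so that the system becomes $\partial_tf=L_\phi f$, $\ddot\phi=-\int Kf$. The functions $A/m^2$ and $K/m^2$ are smooth in $(m,p)\in\R^4\setminus\{0\}$ and homogeneous of degrees $1$ and $-1$. Since $\partial_\phi=m\partial_m$ and $m\le E$, it follows that for every $r\ge0$
\begin{equation}\label{hom}
|\nabla^rA|+|\partial_\phi\nabla^rA|\le C_rm^2E^{1-r},\qquad
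|\nabla^rK|+|\partial_\phi\nabla^rK|\le C_rm^2E^{-1-r}.
\end{equation}
We fix a smooth function $0\le\chi\le1$ equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$. The cut-offs $\chi_n(p)=\chi(p/n)$ satisfy $|\nabla^r\chi_n|\le C_r\jp^{-r}$, uniformly in $n\ge1$.

We shall use three standard facts.
\begin{itemize}
\item[(F1)] \emph{Uniformly parabolic equations}~\cite[Chapters 2 and 9]{Fr}. Let $a(t,p)$ be a symmetric, uniformly positive definite matrix on $[0,T]\times\R^3$, independent of $p$ for large $|p|$, and suppose that $a$, $\partial_ta$ and all their $p$-derivatives are continuous. For $0\le u_0\in C_c^\infty(\R^3)$, the problem $\partial_tu=\dv(a\nabla u)$, $u(0)=u_0$, has a nonnegative solution $u\in C^1([0,T];\mathcal S(\R^3))$, where $\mathcal S$ is the Schwartz class.

\item[(F2)] \emph{Compactness}~\cite[Corollary 4]{Si}. Let $B$ be a ball. A bounded subset of $L^\infty((0,T);H^1(B))$ whose time derivatives are bounded in $L^\infty((0,T);H^{-1}(B))$ is relatively compact in $C([0,T];L^2(B))$.

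\item[(F3)] \emph{Hardy's inequality}. For $s\ge0$ and $v\in H^1(\R^3)$,
\[
\int\jp^s\frac{v^2}{|p|^2}\le4\int\jp^s|\nabla v|^2.
\]
Indeed, $w=\min(\jp^s,n)$ satisfies $w/|p|^2\le\dv(wp/|p|^2)$. Multiply by $v^2$ with $v\in C_c^\infty$, integrate by parts and apply the Cauchy-Schwarz inequality. Then use density and let $n\to\infty$.
\end{itemize}

\subsection{The linear Fokker-Planck equation}

Let $\phi\in C^1([0,T])$ be given, and consider
\begin{equation}\label{lin}
\partial_tf=L_\phi f,\qquad f(0)=\fin,\qquad f\in L^\infty((0,T);X).
\end{equation}
By (F2), any solution is continuous in time with values in $L^2_{\rm loc}$, so the initial condition makes sense. Since its first moment is bounded, it belongs to $C([0,T];L^1)$. Moreover
\begin{equation}\label{weak}
\int f(t)\theta(t)-\int\fin\,\theta(0)=\int_0^t\!\!\int f\,(\partial_t\theta+L_\phi\theta)\,ds
\end{equation}
for every $\theta$ that is $C^1$ in $t$ and smooth in $p$, with $|\theta|+|\partial_t\theta|+\jp|\nabla\theta|+\jp^2|\nabla^2\theta|\le C\jp$. To see this, test the equation with $\chi_n\theta$. By~\eqref{hom}, $L_\phi(\chi_n\theta)$ is bounded uniformly in $n$, so dominated convergence applies.

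\begin{proposition}\label{exist}
Problem~\eqref{lin} has a solution $f\ge0$ such that, for $0\le t\le T$,
\begin{gather}
\|f(t)\|_1=M,\qquad \|f(t)\|_2^2+2\int_0^t\!\!\int A\nabla f\cdot\nabla f\,ds\le\|\fin\|_2^2,\label{basic}\\
\|f(t)\|_X\le C\|\fin\|_X,\qquad N_\delta(f(t))\le CN_\delta(\fin).\label{higher}
\end{gather}
The constant $C$ depends only on $\delta\ge0$ and on upper bounds for $\sup_{[0,T]}m$ and $\int_0^Tm\,dt$.
\end{proposition}

\begin{proof}
\emph{Approximation.} Let $\rho_n$ be a standard mollifier supported in $|p|\le1/n$, and set
\[
a=\chi_nA+n^{-1}mI,\qquad \mcL=\dv(a\nabla\,\cdot\,),\qquad u_0=\rho_n*(\chi_n\fin).
\]
Let $u\ge0$ be the solution of $\partial_tu=\mcL u$, $u(0)=u_0$, given by (F1). We have $u_0\to\fin$ in $X$. Mollification increases the weighted norms by at most a fixed factor, so the Leibniz rule and (F3) give
\[
N_\delta(u_0)\le CN_\delta(\fin)+C\int\jp^{2\delta-2}\fin^2\le CN_\delta(\fin).
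\]
Since $E\le C\jp$, the bounds~\eqref{hom} also give $|\nabla^r(\chi_nA)|\le Cm^2E^{1-r}$ for $r\le3$. As $E\ge\max(m,|p|)$, we obtain, uniformly in $n$,
\begin{equation}\label{coef}
\jp^{-1}|a|+|\nabla a|+|\nabla^2a|+|p|\,|\nabla^3a|\le Cm.
\end{equation}
In particular, every weight $w=\jp^s$ with $s\ge0$ satisfies
\begin{equation}\label{weight}
|\mcL w|+|\nabla(w\nabla a)|\le Cmw.
\end{equation}

\emph{Estimates.} Multiplying the equation by $1$, $2u$ and $\jp$ gives
\begin{equation}\label{zero}
\frac{d}{dt}\int u=0,\qquad \frac{d}{dt}\int u^2=-2\int a\nabla u\cdot\nabla u,\qquad \frac{d}{dt}\int\jp u\le Cm\int\jp u.
\end{equation}
We claim that also
\begin{equation}\label{deriv}
\frac{d}{dt}\int w|\nabla^ru|^2\le Cm\int w|\nabla^ru|^2,\qquad r=1,2.
\end{equation}
Let subscripts denote derivatives in $p$. For any $v\in\mathcal S$, \eqref{weight} implies
\begin{equation}\label{one}
2\int wv\,\mcL v=\int v^2\mcL w-2\int w\,a\nabla v\cdot\nabla v\le Cm\int wv^2.
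\end{equation}
Next, the identity
\[
2v_kv_{ij}=(v_jv_k)_i+(v_iv_k)_j-(v_iv_j)_k,
\]
one integration by parts and~\eqref{weight} give
\begin{equation}\label{two}
\left|\int w\,a^{ij}_k\,v_kv_{ij}\right|\le Cm\int w|\nabla v|^2.
\end{equation}
Now differentiate the equation and use~\eqref{coef}:
\begin{align*}
\partial_tu_k&=\mcL u_k+a^{ij}_ku_{ij}+O(m|\nabla u|),\\
\partial_tu_{kl}&=\mcL u_{kl}+a^{ij}_ku_{ijl}+a^{ij}_lu_{ijk}+O\big(m|\nabla^2u|+m|p|^{-1}|\nabla u|\big).
\end{align*}
Multiply the first line by $2wu_k$, sum and integrate. Then \eqref{one} with $v=u_k$ and \eqref{two} with $v=u$ give~\eqref{deriv} for $r=1$. Do the same with the second line and $2wu_{kl}$, using \eqref{one} with $v=u_{kl}$, and \eqref{two} with $v=u_l$ and $v=u_k$. The only term left to estimate is
\[
Cm\int w\,\frac{|\nabla u|}{|p|}\,|\nabla^2u|\le Cm\int w|\nabla^2u|^2,
\]
where we used the Cauchy-Schwarz inequality and (F3) for each $u_k$. This proves~\eqref{deriv}.

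We take $(r,s)=(1,0)$, $(1,2\delta)$ and $(2,2\delta+2)$ in~\eqref{deriv}. Together with~\eqref{zero} and Gr\"onwall's inequality, this gives~\eqref{higher} for $u$, with $u_0$ in place of $\fin$ and with $C$ independent of $n$.

\emph{Limit.} By (F2), a subsequence of the functions $u$ converges in $C([0,T];L^2(B))$ for every ball $B$. The first moments are bounded, so it also converges in $C([0,T];L^1)$. On each ball, $a\to A$ uniformly and $a\ge A$ for large $n$. Hence the limit $f\ge0$ solves~\eqref{lin} and has mass $M$. The remaining bounds follow by weak lower semicontinuity.
\end{proof}

\begin{proposition}\label{stab}
The solution of~\eqref{lin} is unique. If $f_1,f_2$ are the solutions corresponding to $\phi_1,\phi_2\in C^1([0,T])$, and $d(t)=\max_{[0,t]}|\phi_1-\phi_2|$, then
\begin{equation}\label{L2}
\|f_1(t)-f_2(t)\|_2\le\sqrt2\,\sinh(2d(t))\,\|\fin\|_2.
\end{equation}
\end{proposition}

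\begin{proof}
We prove~\eqref{L2} when $f_1$ is any solution and $f_2$ is the one from Proposition~\ref{exist}. The case $\phi_1=\phi_2$ then gives uniqueness. Let $A_1,A_2$ be the corresponding matrices. The difference $g=f_1-f_2$ satisfies
\[
\partial_tg=\dv\big(A_1(\nabla g+F)\big),\qquad F=A_1^{-1}(A_1-A_2)\nabla f_2,\qquad g(0)=0.
\]
The matrix $A$ acts as $m^2E$ along $p$ and as $m^4/E$ on $p^\perp$. Both eigenvalues $\lambda$ satisfy $|\partial_\phi\log\lambda|\le4$. On $[0,t]$, corresponding eigenvalues of $A_1$ and $A_2$ therefore obey $(\lambda_1-\lambda_2)^2\le4\sinh^2(2d(t))\,\lambda_1\lambda_2$, whence
\begin{equation}\label{F}
A_1F\cdot F\le4\sinh^2(2d(t))\,A_2\nabla f_2\cdot\nabla f_2.
\end{equation}
Since $\chi_ng\in L^\infty((0,T);H^1)$ and $\partial_t(\chi_ng)\in L^\infty((0,T);H^{-1})$, we may test the equation with $\chi_n^2g$; see~\cite[\S5.9.2]{Ev}. With $x=\chi_n\nabla g$, $y=\chi_nF$ and $z=2g\nabla\chi_n$, we find
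\[
\frac{d}{dt}\|\chi_ng\|_2^2=-2\int A_1(x+y)\cdot(x+z)\le\frac12\int A_1(y-z)\cdot(y-z)\le\int\left(A_1y\cdot y+A_1z\cdot z\right).
\]
By~\eqref{hom}, $A_1z\cdot z\le Cg^2/n$. Integrating in time, letting $n\to\infty$, and using~\eqref{F} and~\eqref{basic} proves~\eqref{L2}.
\end{proof}

\subsection{The Nordstr\"om equation}

Denote the solution of~\eqref{lin} by $f[\phi]$. The field equation is then $\ddot\phi=-H[\phi]$, where
\[
H[\phi](t)=\int K(\phi(t),p)\,f[\phi](t,p)\,dp.
\]
Since $f[\phi]\in C([0,T];L^1)$ and $0\le K\le m$, the function $H[\phi]$ is continuous and
\begin{equation}\label{Hbound}
0\le H[\phi]\le Me^\phi.
\end{equation}

\begin{lemma}\label{lip}
If $\phi_1,\phi_2\in C^1([0,T])$ take values in $[-R,R]$, then
\[
|H[\phi_1](t)-H[\phi_2](t)|\le C\,d(t),\qquad 0\le t\le T,
\]
where $C$ depends only on $R$, $T$ and $\fin$.
\end{lemma}

\begin{proof}
Fix $t$, and let $f_i=f[\phi_i]$ and $\theta(p)=K(\phi_1(t),p)$. For potentials in $[-R,R]$, the quantities $E$ and $\jp$ are comparable. Thus~\eqref{hom} gives, at all times in $[0,t]$,
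\[
|L_{\phi_1}\theta|\le C\jp^{-2},\qquad |(L_{\phi_1}-L_{\phi_2})\theta|+|\theta-K(\phi_2(t),\cdot)|\le C\,d(t).
\]
Applying~\eqref{weak} to $f_1$ and $f_2$ with the time independent test function $\theta$, we obtain
\begin{align*}
H[\phi_1](t)-H[\phi_2](t)={}&\int_0^t\!\!\int(f_1-f_2)\,L_{\phi_1}\theta\,ds+\int_0^t\!\!\int f_2\,(L_{\phi_1}-L_{\phi_2})\theta\,ds\\
&+\int f_2(t)\big(\theta-K(\phi_2(t),\cdot)\big).
\end{align*}
The first term is $O(d(t))$ by~\eqref{L2}, because $\jp^{-2}\in L^2(\R^3)$. The other two are $O(d(t))$ because $\|f_2\|_1=M$.
\end{proof}

\subsection{Existence and uniqueness}

Fix $T>0$. For $\kappa\in C([0,T])$ set
\[
\phi_\kappa(t)=\phin+\psin t-\int_0^t(t-s)\kappa(s)\,ds,
\]
and let $\mathcal K=\{\kappa\in C([0,T]):0\le\kappa\le Me^{\phi_0}\}$, where $\phi_0(t)=\phin+\psin t$. For $\kappa\in\mathcal K$ we have $\phi_\kappa\le\phi_0$. By~\eqref{Hbound}, the map $\Psi\kappa=H[\phi_\kappa]$ therefore sends $\mathcal K$ into itself. The functions $\phi_\kappa$, $\kappa\in\mathcal K$, are uniformly bounded, so Lemma~\ref{lip} gives
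\[
|\Psi\kappa_1(t)-\Psi\kappa_2(t)|\le C_T\int_0^t|\kappa_1-\kappa_2|\,ds.
\]
Thus $\Psi$ is a contraction of the closed set $\mathcal K$ for the norm $\max_{[0,T]}e^{-2C_Tt}|\kappa(t)|$. Its unique fixed point $\kappa$ yields a solution $(f[\phi_\kappa],\phi_\kappa)$ on $[0,T]$, with $\phi_\kappa\in C^2$.

Conversely, let $(f,\phi)$ be any solution in the class of Theorem~\ref{global}. Then $\phi\in C^1$, and $f=f[\phi]$ by Proposition~\ref{stab}. Hence $\kappa=-\ddot\phi=H[\phi]$ is continuous and nonnegative. It follows that $\phi=\phi_\kappa\le\phi_0$, so $\kappa\in\mathcal K$ by~\eqref{Hbound}, and $\kappa$ is the fixed point of $\Psi$.

Since $T$ is arbitrary, there is a unique global solution. By Proposition~\ref{exist}, its density is nonnegative and has mass $M$.

\subsection{Asymptotic behavior of the field and uniform estimates}

We first show, following~\cite{ACP}, that $\dot\phi$ becomes negative. Let $\tau(t)=\int_0^tm^2\,ds$. Since $A\nabla E=m^2p$, we have $L_\phi E=3m^2$, while $\partial_tE=\dot\phi K$. Taking $\theta=E$ in~\eqref{weak} and using $\int Kf=-\ddot\phi$, we get
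\[
\int Ef+\frac12\dot\phi^2=\mathcal E_0+3M\tau,
\]
where $\mathcal E_0>0$ is the initial value of the left side. The Cauchy-Schwarz inequality gives $M^2\le(\int Ef)(\int f/E)$. Therefore $-\ddot\phi\ge M^2\dot\tau/(\mathcal E_0+3M\tau)$, and
\[
\dot\phi\le\psin-\frac M3\log\left(1+\frac{3M\tau}{\mathcal E_0}\right).
\]
If $\dot\phi\ge0$ held for all times, then $\tau\to\infty$, and this inequality would give a contradiction. Hence $\dot\phi(t_0)=-b<0$ for some $t_0\geq0$.

As $\phi$ is concave, $\phi(t)\le C-bt$ for all $t\ge0$. By~\eqref{Hbound}, $0\le-\ddot\phi\le Ce^{-bt}$. Thus $\dot\phi$ decreases to a finite limit $-\alpha\le-b$, and $0\le\dot\phi+\alpha\le Ce^{-bt}$. One more integration gives $|\phi+\alpha t|\le C$, and then~\eqref{Hbound} gives $-\ddot\phi\le Ce^{-\alpha t}$. This proves~\eqref{field}.

In particular, $m$ is bounded and integrable on $(0,\infty)$, so the constant in~\eqref{higher} is independent of $T$. This proves both $f\in L^\infty((0,\infty);X)$ and~\eqref{Nbound}.

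\subsection{Non-vanishing property}

The first moment of $f$ is bounded uniformly in time, so there is a ball $B$ outside which $f(t)$ has mass at most $M/4$ for all $t$. Set $\varepsilon=M/(4\mu(B))$ and $S_t=\{p:f(t,p)>\varepsilon\}$. By~\eqref{basic},
\[
M\le\frac M4+\varepsilon\mu(B)+\int_{S_t}f(t)\,dp\le\frac M2+\|\fin\|_2\,\mu(S_t)^{1/2}.
\]
Hence~\eqref{novanish} holds with $c=M^2/(4\|\fin\|_2^2)$, and the proof of Theorem~\ref{global} is complete.\qed

\section{The ultra-relativistic case}\label{ultra}

This section is independent of the previous one. Let $\phi$ be given with $e^{2\phi}\in L^1((0,\infty))$, and put $\tau(t)=\int_0^te^{2\phi}\,ds$ and $\tau_\infty=\tau(\infty)$. Write $p=q\omega$ with $q>0$ and $\omega\in S^2$. The solution of the ultra-relativistic equation
\[
\partial_th=e^{2\phi}\,\partial_{p^i}\left(\frac{p^ip^j}{|p|}\,\partial_{p^j}h\right)=e^{2\phi}(q\,\partial_q^2+3\,\partial_q)h,\qquad h(0)=\hin\ge0,
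\]
studied in~\cite{ACP} is $h(t)=g(\tau(t))$, where
\begin{equation}\label{bessel}
g(\tau,q\omega)=\frac{e^{-q/\tau}}{\tau q}\int_0^\infty\hin(z\omega)\,z\,e^{-z/\tau}\,\mathcal I_2\!\left[\frac{2\sqrt{qz}}{\tau}\right]dz
\end{equation}
and $\mathcal I_2$ is the modified Bessel function. The limiting profile is $g(\tau_\infty)$.

\begin{theorem}\label{ultrathm}
If $\Lambda=\sup_{\omega}\int_0^\infty\hin(z\omega)z^2\,dz<\infty$, then for all $t\ge1$
\[
\|h(t)-g(\tau_\infty)\|_\infty\le\frac{3\Lambda}{2\,\tau(1)^4}\int_t^\infty e^{2\phi(s)}\,ds.
\]
\end{theorem}

This contains~\cite[Theorem~3.1]{ACP}, which assumes that $\int_0^\infty\sup_\omega\hin(z\omega)\,z(1+z)^2\,dz<\infty$. The passage to six dimensions below is taken from~\cite{ACP}. The simplification is to estimate the Gaussian rather than the Bessel function.

\begin{proof}
Under the substitution $q=|x|^2/4$, $x\in\R^6$, the operator $q\partial_q^2+3\partial_q$ becomes the Laplacian on radial functions. Let
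\[
G_\tau(x)=(4\pi\tau)^{-3}e^{-|x|^2/4\tau},\qquad U_\omega(x)=\hin(|x|^2\omega/4).
\]
Polar coordinates in $\R^6$ and the formula $\int_0^\pi e^{y\cos\vartheta}\sin^4\vartheta\,d\vartheta=3\pi y^{-2}\mathcal I_2[y]$ from~\cite[9.6.18]{AS} show that \eqref{bessel} equals $(G_\tau*U_\omega)(x)$. Now
\[
\|U_\omega\|_{L^1(\R^6)}\le32\pi^3\Lambda,\qquad |\partial_\tau G_\tau|\le3(4\pi)^{-3}\tau^{-4},
\]
the latter because $|y-3|e^{-y}\le3$ for $y\ge0$. Hence $|\partial_\tau g|\le\frac32\Lambda\tau^{-4}$. Integrating from $\tau(t)$ to $\tau_\infty$ completes the proof.
\end{proof}

\end{document}
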